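\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\qbinom}{\genfrac[]{0pt}{}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hH}{\widehat{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral moments of the $q$-deformed GUE]{$q$-deformed Gaussian unitary ensemble:\\ spectral moments by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun, Forrester and Oh obtained a positive sum formula for the spectral moments of the $q$-deformed Gaussian unitary ensemble by counting weighted matchings. We derive it in a few lines from integration by parts and the $q$-Leibniz rule. The same identity gives the alternating sum formula. Their genus-type expansion is then read off from a finite sum of even analytic functions, with no asymptotic summation. Their expansion of the density follows, with the error term proved for every smooth test function.
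\end{abstract}

\maketitle

\section{Introduction}

\subsection{Unitary ensembles and their moments}

Let $\omega$ be a probability measure on $\mathbb{R}$ with monic orthogonal polynomials $P_0,P_1,\dots$. The associated unitary ensemble is the law on $\mathbb{R}^N$ proportional to $\prod_{i<k}(x_i-x_k)^2\prod_i d\omega(x_i)$. The means of its linear statistics are
\begin{equation}\label{one point}
\mathbb{E}\sum_{i=1}^N f(x_i)=\sum_{j=0}^{N-1}\frac{\int fP_j^2\,d\omega}{\int P_j^2\,d\omega};
\end{equation}
see \cite[Ch.~5]{Fo10}. For $f(x)=x^{2p}$, the left-hand side is the spectral moment $m_{N,2p}$, and we write $\fm_{2p,j}$ for the $j$-th term on the right. The standard Gaussian measure gives the Gaussian unitary ensemble (GUE), for which \cite{HZ86}
\begin{equation}\label{GUE}
\fm_{2p,j}=(2p-1)!!\sum_{l=0}^p\binom{j}{l}\binom{p}{l}2^l,
\qquad
m_{N,2p}=(2p-1)!!\sum_{l=0}^p\binom{N}{l+1}\binom{p}{l}2^l .
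\end{equation}

\subsection{Discrete $q$-deformed GUE}

Let $0<q<1$. We use the notation
\[
[n]_q=\frac{1-q^n}{1-q},\qquad (a;q)_n=\prod_{i=0}^{n-1}(1-aq^i),\qquad
D_qf(x)=\frac{f(x)-f(qx)}{(1-q)x},
\]
together with $[n]_q!=[n]_q[n-1]_q\cdots[1]_q$ and $[n]_q!!=[n]_q[n-2]_q\cdots$. Empty products equal $1$. The $q$-binomial coefficient $\qbinom{n}{k}_q$ is zero unless $0\le k\le n$.

From now on $\omega$ is the discrete $q$-Hermite measure,
\[
\omega(\{q^k\})=\omega(\{-q^k\})=\frac{q^k\,(q^{k+1};q)_\infty(-q^{k+1};q)_\infty}{(q;q)_\infty(-1;q)_\infty(-q;q)_\infty},\qquad k\ge 0 .
\]
The resulting ensemble is the $q$-deformed GUE. Put $\cL(f)=\int f(x/\sqrt{1-q})\,d\omega(x)$. The rescaled discrete $q$-Hermite polynomials
\begin{equation}\label{H def}
\hH_n(x)=\sum_{0\le r\le n/2}(-1)^rq^{r(r-1)}\frac{[n]_q!}{[2r]_q!!\,[n-2r]_q!}\,x^{n-2r}
\end{equation}
satisfy the classical orthogonality relation \cite[Section 14.28]{KLS10}
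\begin{equation}\label{orth}
\cL(\hH_m\hH_n)=q^{\binom n2}[n]_q!\,\delta_{mn}.
\end{equation}
This is the only property of $\omega$ that we quote. The rescaled moments are
\begin{equation}\label{m hat}
\widehat{\fm}_{2p,j}:=\frac{\fm_{2p,j}}{(1-q)^p}=\frac{\cL(x^{2p}\hH_j^2)}{q^{\binom j2}[j]_q!},
\qquad
\widehat m_{N,2p}:=\frac{m_{N,2p}}{(1-q)^p}=\sum_{j=0}^{N-1}\widehat{\fm}_{2p,j}.
\end{equation}

\subsection{Objectives and earlier work}

Byun, Forrester and Oh \cite{BFO24} found a positive $q$-analogue of \eqref{GUE}, and used it to study the ensemble for large $N$. Our aim is to give short proofs of their three theorems, which are restated in Section~\ref{S2}.

The proof of the positive formula in \cite{BFO24} passes from moments to weighted lattice paths, and from these to matchings weighted by crossings and nestings. The matchings are then enumerated in three stages. Later work on the Al-Salam--Carlitz and $q$-Laguerre weights \cite{BJO25,BJM26} also uses lattice paths. The alternating formula is quoted in \cite{BFO24} from \cite{Ve14,FLSY23}, where it comes from averages of Schur polynomials. A different positive sum arose in Wimberley's work on rook placements \cite{Wi14}; see also the last section of \cite{Ve14}. Here the positive and alternating formulas are two evaluations of the single expression $\cL\bigl(D_q^j(x^{2p}\hH_j)\bigr)$. The complete argument is in Section~\ref{S3}.

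The large $N$ expansion of the moments is obtained in \cite{BFO24} by applying the Euler--Maclaurin formula to three separate sums. The term of order $1$ cancels after a computation, and the details of the next cancellation are omitted. The density is then recovered from its moments, so the error term is established for polynomial test functions. In Section~\ref{S4} all the cancellations follow from the evenness of one function, and a bound on that function extends the error term to smooth test functions.

Several of our ingredients are known.
\begin{itemize}
\item Integration by parts (Lemma~\ref{Lem_parts}) is a form of the Rodrigues formula, and an equivalent statement is \cite[Lemma 3]{Ve14}. Combining such a formula with a Leibniz rule is an idea of Burchnall, developed for the $q$-Askey scheme in \cite{IKR18}.
\item The generating function \eqref{gf} and its partial fraction expansion are due to Morozov, Popolitov and Shakirov \cite{MPS20}; see also \cite{Co21}. In \cite[Section 2]{FLSY23} the generating function is deduced from the alternating formula and used to find the leading scaled moment. That section also links expansions in $1/N^2$ to the symmetry $q\mapsto 1/q$.
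\item The description of a limiting density as an average of arcsine laws is familiar from \cite{KV99}, and is applied to this model in \cite{BJO25}.
\item The passage to smooth test functions uses the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV24,CGV24}.
\end{itemize}
Apart from \eqref{orth} and standard calculus, the proofs rely only on the $q$-binomial theorem and, in the last step, on Markov's inequality for polynomials.

\section{Main results}\label{S2}

\subsection{Spectral moments}

\begin{thm}[\textbf{Moment formulas}, {\cite[Theorem 2.1]{BFO24}}]\label{Thm_moments}
Let $p,j\ge0$ and $N\ge1$ be integers.
\begin{itemize}
\item[(i)] \textup{\textbf{(Positive sum)}} We have
\begin{equation}\label{positive}
\widehat{\fm}_{2p,j}=\sum_{l=0}^p q^{(j-l)(2p-l)+\binom l2}\qbinom{j}{l}_q\frac{[2p]_q!}{[2p-2l]_q!!\,[l]_q!},
\end{equation}
and $\widehat m_{N,2p}$ is the sum of the right-hand side over $0\le j\le N-1$.
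\item[(ii)] \textup{\textbf{(Alternating sum)}} We have
\begin{equation}\label{alternating}
\widehat{\fm}_{2p,j}=[2p-1]_q!!\sum_{r=0}^p(-1)^rq^{r(r-1)}\qbinom{j+2p-2r}{2p}_q\qbinom{p}{r}_{q^2}
\end{equation}
and, for $p\ge1$,
\begin{equation}\label{alternating N}
\begin{split}
\widehat m_{N,2p}=[2p-1]_q!!&\sum_{r=0}^{p-1}(-1)^rq^{r(r+1)}\qbinom{p-1}{r}_{q^2}\\
&\times\biggl(\qbinom{N+2p-2r-1}{2p}_q+\qbinom{N+2p-2r-2}{2p}_q\biggr).
\end{split}
\end{equation}
\end{itemize}
\end{thm}

As $q\to1$, part (i) becomes \eqref{GUE}, because $\frac{(2p)!}{(2p-2l)!!\,l!}=(2p-1)!!\binom pl2^l$ and $\sum_{j<N}\binom jl=\binom N{l+1}$. Part (ii) tends term by term to the alternating formulas for the GUE.

\subsection{Scaled moments and density}

Fix $\lambda>0$ and set
\begin{equation}\label{scaling}
q=e^{-\lambda/N},\qquad s=e^{-\lambda},\qquad b=2\sqrt{s(1-s)} .
\end{equation}
We need the regularised incomplete beta function
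\[
I_x(p+1,p)=p\binom{2p}{p}\int_0^xt^p(1-t)^{p-1}\,dt .
\]

\begin{thm}[\textbf{Genus-type expansion}, {\cite[Theorem 2.3]{BFO24}}]\label{Thm_genus}
For each integer $p\ge1$, as $N\to\infty$ under \eqref{scaling},
\[
q^pm_{N,2p}=\cM_{2p,0}\,N+\cM_{2p,1}\,N^{-1}+O(N^{-3}),
\]
where
\begin{align*}
\cM_{2p,0}&=\frac{1}{\lambda p}\,I_{1-s}(p+1,p),\\
\cM_{2p,1}&=-\frac{\lambda p}{6}\Bigl(I_{1-s}(p+1,p)+\frac{(2p-1)!}{p!\,(p-1)!}\,s^p(1-s)^{p-1}\bigl(2+p-(2p+1)s\bigr)\Bigr).
\end{align*}
\end{thm}

Let $\mu_N$ be the even probability measure on $[-1,1]$ defined by
\[
\mu_N(f)=\frac1N\,\mathbb{E}\sum_{i=1}^Nf(\sqrt q\,x_i),\qquad\text{so that}\qquad \mu_N(x^{2p})=\frac{q^pm_{N,2p}}{N}.
\]
This is the measure with these moments that is called $N^{-1}\widetilde\rho_N^{\,\rm(dH)}$ in \cite{BFO24}. (In the displayed rescaling there, $\sqrt q$ should read $1/\sqrt q$.)

Write $y_+^\gamma$ for the function equal to $y^\gamma$ when $y>0$ and to $0$ otherwise. For $v>0$ and $\gamma\notin\{-1,-2,\dots\}$, we regard $(4v-x^2)_+^\gamma$ as a distribution in $x$, defined by analytic continuation in $\gamma$. This is the Hadamard regularisation.

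\begin{thm}[\textbf{Limiting density and first correction}, {\cite[Theorem 2.6]{BFO24}}]\label{Thm_density}
For each $f\in C^\infty[-1,1]$, as $N\to\infty$ under \eqref{scaling},
\[
\mu_N(f)=\langle\rho_{(0)},f\rangle+N^{-2}\langle\rho_{(1)},f\rangle+O(N^{-4}),
\]
where
\begin{equation}\label{rho0}
\rho_{(0)}(x)=
\begin{cases}
\dfrac{1}{\pi\lambda x}\arg\dfrac{2s-x+i\sqrt{b^2-x^2}}{2s+x+i\sqrt{b^2-x^2}}, & |x|<b,\medskip\\
0, & b<|x|<1,\ \lambda\le\log2,\smallskip\\
1/(\lambda|x|), & b<|x|<1,\ \lambda>\log2,
\end{cases}
\end{equation}
and
\begin{equation}\label{rho1}
\begin{split}
\rho_{(1)}(x)={}&-\frac{\lambda s(1-s)}{2\pi}\,(x^2-2s)\,(b^2-x^2)_+^{-5/2}\\
&-\frac{\lambda}{3\pi}\int_0^{1-s}t\bigl(x^2+2t(1-t)\bigr)\bigl(4t(1-t)-x^2\bigr)_+^{-5/2}\,dt .
\end{split}
\end{equation}
The integral over $t$ is taken after pairing with $f$.
\end{thm}

We have $4t(1-t)>x^2$ exactly when $|t-\frac12|<\frac12\sqrt{1-x^2}$, which gives the limits of integration used in \cite{BFO24}.

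\section{Derivation of the spectral moments}\label{S3}

\subsection{Two rules for the $q$-derivative}

Since $D_qx^n=[n]_qx^{n-1}$, differentiating \eqref{H def} term by term gives
\begin{equation}\label{Appell}
D_q\hH_n=[n]_q\hH_{n-1}.
\end{equation}

\begin{lem}[\textbf{Integration by parts}]\label{Lem_parts}
For every polynomial $f$ and all $j,m\ge0$,
\begin{equation}\label{parts}
\cL(f\hH_j)=q^{\binom j2}\cL(D_q^jf),
\end{equation}
and
\begin{equation}\label{monomial}
\cL(D_q^jx^{j+2m})=\frac{[j+2m]_q!}{[2m]_q!!}.
\end{equation}
\end{lem}

\begin{proof}
It suffices to check \eqref{parts} for $f=\hH_n$. By \eqref{orth} and \eqref{Appell}, both sides then equal $q^{\binom j2}[j]_q!\,\delta_{nj}$.

The case $j=1$ reads $\cL(xf)=\cL(D_qf)$, so $\cL(x^{2m})=[2m-1]_q!!$. Now \eqref{monomial} follows from $D_q^jx^{j+2m}=x^{2m}[j+2m]_q!/[2m]_q!$.
\end{proof}

The second rule is the $q$-Leibniz rule with one factor a monomial:
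\begin{equation}\label{Leibniz}
D_q^j(x^ng)=\sum_{l=0}^{\min(j,n)}q^{(j-l)(n-l)}\qbinom jl_q\frac{[n]_q!}{[n-l]_q!}\,x^{n-l}D_q^{j-l}g .
\end{equation}
It follows by induction on $j$ from $D_q(x^mg)=q^mx^mD_qg+[m]_qx^{m-1}g$ and $\qbinom{j+1}{l}_q=\qbinom jl_q+q^{j+1-l}\qbinom{j}{l-1}_q$.

\subsection{Proof of Theorem~\ref{Thm_moments}}

Taking $f=x^{2p}\hH_j$ in \eqref{parts} turns \eqref{m hat} into
\begin{equation}\label{key}
\widehat{\fm}_{2p,j}=\frac{1}{[j]_q!}\,\cL\bigl(D_q^j(x^{2p}\hH_j)\bigr).
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Apply \eqref{Leibniz} in \eqref{key}. Since $D_q^{j-l}\hH_j=\hH_l\,[j]_q!/[l]_q!$, we get
\[
\widehat{\fm}_{2p,j}=\sum_{l=0}^{\min(j,2p)}q^{(j-l)(2p-l)}\qbinom jl_q\frac{[2p]_q!}{[2p-l]_q!\,[l]_q!}\,\cL(x^{2p-l}\hH_l).
\]
By Lemma~\ref{Lem_parts}, the last factor is $q^{\binom l2}[2p-l]_q!/[2p-2l]_q!!$ for $l\le p$, and is zero for $l>p$. This is \eqref{positive}.
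\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
This time insert \eqref{H def} in \eqref{key}. The terms with $r>p$ are annihilated by $D_q^j$, and \eqref{monomial} evaluates the rest:
\[
\widehat{\fm}_{2p,j}=\sum_{0\le r\le\min(p,j/2)}(-1)^rq^{r(r-1)}\frac{[j+2p-2r]_q!}{[j-2r]_q!\,[2r]_q!!\,[2p-2r]_q!!}.
\]
This is \eqref{alternating}, because $\qbinom pr_{q^2}=[2p]_q!!/([2r]_q!!\,[2p-2r]_q!!)$.

To sum over $j$, we use the $q$-binomial theorem \cite[Section 17.2(iii)]{NIST} in the forms
\begin{equation}\label{qbinomial}
\sum_{r=0}^n(-1)^rq^{\binom r2}\qbinom nr_qz^r=(z;q)_n,
\qquad
\sum_{j\ge0}\qbinom{j+n}{n}_qz^j=\frac1{(z;q)_{n+1}} .
\end{equation}
Applied to \eqref{alternating}, they give
\begin{equation}\label{gf}
\sum_{j\ge0}\widehat{\fm}_{2p,j}\,z^j=[2p-1]_q!!\,\frac{(z^2;q^2)_p}{(z;q)_{2p+1}} .
\end{equation}
For $p\ge1$, multiplication by $z/(1-z)$ yields
\[
\sum_{N\ge1}\widehat m_{N,2p}\,z^N=[2p-1]_q!!\,\frac{(z+z^2)\,(q^2z^2;q^2)_{p-1}}{(z;q)_{2p+1}} .
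\]
By \eqref{qbinomial} again, the coefficient of $z^N$ on the right is \eqref{alternating N}.
\end{proof}

\section{Scaled moments and density}\label{S4}

\subsection{Proof of Theorem~\ref{Thm_genus}}

Let $\varphi(y)=y^{-1}\sinh y$, with $\varphi(0)=1$. For $1\le p\le n\le2p$ put
\[
R_{p,n}(h)=\frac{\prod_{i=0}^{p-1}\varphi\bigl((2i+1)h/2\bigr)\cosh\bigl((n-i)h/2\bigr)}{\varphi(nh/2)\prod_{i=p}^{2p}\varphi\bigl((i-n)h/2\bigr)} .
\]
This function is even, and analytic near $h=0$.

\begin{lem}[\textbf{Exact formula}]\label{Lem_exact}
Under \eqref{scaling}, we have $N^{-1}q^pm_{N,2p}=\Psi_{2p}(\lambda/N)$, where
\begin{equation}\label{Psi}
\Psi_{2p}(h)=\binom{2p}{p}\sum_{n=p}^{2p}(-1)^{n-p}\binom{p}{n-p}\frac{1-e^{-n\lambda}}{n\lambda}\,R_{p,n}(h).
\end{equation}
\end{lem}

\begin{proof}
Multiply \eqref{gf} by $(1-q)^p$ and cancel the common factor $(z;q)_p$. This gives
\[
\sum_{j\ge0}\fm_{2p,j}\,z^j=(q;q^2)_p\,\frac{(-z;q)_p}{\prod_{n=p}^{2p}(1-q^nz)} .
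\]
By partial fractions, $\fm_{2p,j}$ is a linear combination of the powers $q^{nj}$ with $p\le n\le2p$. Summing these over $j<N$, and using $q^N=e^{-\lambda}$, we obtain
\[
q^pm_{N,2p}=\sum_{n=p}^{2p}(1-e^{-n\lambda})\,
\frac{q^p\prod_{i=0}^{p-1}(1-q^{2i+1})(1+q^{i-n})}{(1-q^n)\prod_{p\le i\le2p,\ i\ne n}(1-q^{i-n})} .
\]
With $h=\lambda/N$, substitute $1-q^a=ah\,q^{a/2}\varphi(ah/2)$ and $1+q^a=2q^{a/2}\cosh(ah/2)$. The total exponent of $q^{1/2}$ in the fraction is
\[
2p+p^2+\sum_{i=0}^{p-1}(i-n)-n-\sum_{i=p}^{2p}(i-n)=0 .
\]
The fraction therefore equals $R_{p,n}(h)$ times
\[
\frac{(-1)^{n-p}\,2^p(2p-1)!!}{nh\,(n-p)!\,(2p-n)!}=\frac{N(-1)^{n-p}}{n\lambda}\binom{2p}{p}\binom{p}{n-p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_genus}]
Since $\Psi_{2p}$ is even and analytic near $0$, the quantity $N^{-1}q^pm_{N,2p}$ is a convergent power series in $N^{-2}$ for large $N$. It remains to find its first two coefficients.

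We have $\varphi(y)=1+y^2/6+O(y^4)$ and $\cosh y=1+y^2/2+O(y^4)$. Hence
\begin{align*}
R_{p,n}(h)&=1+\frac{h^2}{24}\biggl(\sum_{i=0}^{p-1}\bigl((2i+1)^2+3(n-i)^2\bigr)-n^2-\sum_{i=p}^{2p}(i-n)^2\biggr)+O(h^4)\\
&=1+\frac{h^2}{12}\bigl((p-1)n^2+3pn-2p^2\bigr)+O(h^4).
\end{align*}
To carry out the sum over $n$ in \eqref{Psi}, write $(1-e^{-n\lambda})/n=\int_0^\lambda e^{-n\tau}\,d\tau$ and put
\[
w(\tau)=\sum_{n=p}^{2p}(-1)^{n-p}\binom{p}{n-p}e^{-n\tau}=e^{-p\tau}(1-e^{-\tau})^p .
\]
Each factor of $n$ then acts as $-d/d\tau$, so the two coefficients are
\[
\frac1\lambda\binom{2p}{p}\int_0^\lambda w\,d\tau
\qquad\text{and}\qquad
\frac{\lambda}{12}\binom{2p}{p}\int_0^\lambda\bigl((p-1)w''-3pw'-2p^2w\bigr)\,d\tau .
\]
The substitution $t=1-e^{-\tau}$ gives $\binom{2p}{p}\int_0^\lambda w\,d\tau=I_{1-s}(p+1,p)/p$. Moreover $w(0)=(p-1)w'(0)=0$, while
\[
(p-1)w'(\lambda)-3pw(\lambda)=-p\,s^p(1-s)^{p-1}\bigl(2+p-(2p+1)s\bigr).
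\]
As $\binom{2p}{p}=\frac{2(2p-1)!}{p!\,(p-1)!}$, the coefficients are $\cM_{2p,0}$ and $\cM_{2p,1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_density}}

We first identify the two terms by their moments, and then bound the error.

\begin{lem}[\textbf{Moments of $\rho_{(0)}$ and $\rho_{(1)}$}]\label{Lem_moments}
For $g=0,1$, the functional $f\mapsto\langle\rho_{(g)},f\rangle$ is continuous in the norm of $C^2[-1,1]$. It vanishes on odd functions, and satisfies $\langle\rho_{(g)},1\rangle=\delta_{g0}$ and $\langle\rho_{(g)},x^{2p}\rangle=\cM_{2p,g}$ for $p\ge1$.
\end{lem}

\begin{proof}
For $0<v\le1/4$ consider the arcsine law $\alpha_v(x)=\pi^{-1}(4v-x^2)_+^{-1/2}$, for which
\[
\langle\alpha_v,f\rangle=\frac1\pi\int_0^\pi f(2\sqrt v\cos\theta)\,d\theta,
\qquad
\langle\alpha_v,x^{2p}\rangle=\binom{2p}{p}v^p .
\]
Let $\vartheta=v\,\partial_v$. Then $\langle\vartheta\alpha_v,f\rangle=\frac12\langle\alpha_v,xf'\rangle$. Thus $\alpha_v$, $\vartheta\alpha_v$ and $\vartheta^2\alpha_v$ are bounded on $C^2[-1,1]$ uniformly in $v$, and $\vartheta$ multiplies the $2p$-th moment by $p$. All the assertions are therefore immediate from the representations
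\begin{align}
\rho_{(0)}&=\frac1\lambda\int_0^{1-s}\alpha_{t(1-t)}\,\frac{dt}{1-t},\label{mix0}\\
\rho_{(1)}&=-\frac{\lambda}{12}\,\frac{(1-2s)\vartheta^2+(2-s)\vartheta}{1-s}\,\alpha_v\Big|_{v=s(1-s)}
-\frac\lambda6\int_0^{1-s}\vartheta^2\alpha_v\Big|_{v=t(1-t)}\frac{dt}{1-t},\label{mix1}
\end{align}
which we now check.

The rule $\partial_v(4v-x^2)_+^\gamma=4\gamma(4v-x^2)_+^{\gamma-1}$ holds for large $\operatorname{Re}\gamma$, and so persists under analytic continuation. It gives
\[
\vartheta\alpha_v=\frac{2v}{\pi}(x^2-4v)(4v-x^2)_+^{-5/2},
\qquad
\vartheta^2\alpha_v=\frac{2v}{\pi}(x^2+2v)(4v-x^2)_+^{-5/2}.
\]
Substituting these in \eqref{mix1} gives \eqref{rho1}.

For \eqref{mix0}, fix $0<|x|<1$ and change variables to
\[
y=\frac{2-x^2/(1-t)}{2\sqrt{1-x^2}},
\qquad\text{so that}\qquad
1-y^2=\frac{x^2\bigl(4t(1-t)-x^2\bigr)}{4(1-x^2)(1-t)^2}.
\]
At $t=0$ we have $y>1$. Hence the right-hand side of \eqref{mix0} equals
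\[
\frac{1}{\pi\lambda|x|}\int_{y_0}^\infty(1-y^2)_+^{-1/2}\,dy,
\qquad
y_0=\frac{2s-x^2}{2s\sqrt{1-x^2}} .
\]
If $|x|<b$, then $|y_0|<1$ and the integral is $\arccos y_0$. The quotient in \eqref{rho0} is a positive multiple of $2s-x^2+ix\sqrt{b^2-x^2}$, a number of modulus $2s\sqrt{1-x^2}$. Its argument is thus $\operatorname{sgn}(x)\arccos y_0$, as required.

If $|x|>b$, then $|y_0|>1$. For $s\ge1/2$ we have $x^2<2s$, so $y_0>1$ and the integral is $0$. For $s<1/2$ we have $x^2>b^2>2s$, so $y_0<-1$ and the integral is $\pi$. This agrees with \eqref{rho0}.
\end{proof}

Put
\[
E_N(f)=\mu_N(f)-\langle\rho_{(0)},f\rangle-N^{-2}\langle\rho_{(1)},f\rangle .
\]
Theorem~\ref{Thm_genus} and Lemma~\ref{Lem_moments} already give $E_N(f)=O(N^{-4})$ for polynomials $f$. To reach smooth functions we follow the method of \cite{CGTV24,CGV24}. It rests on Markov's inequality \cite[Ch.~3]{Ch66}: a real polynomial $P$ of degree at most $d$ satisfies $\|P'\|\le2d^2\|P\|/\ell$, in the supremum norm on any interval of length $\ell$. Below, $C$ denotes constants that depend only on $\lambda$.

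\begin{lem}[\textbf{Uniform error bound}]\label{Lem_uniform}
The Chebyshev polynomials $T_k(\cos\theta)=\cos k\theta$ satisfy $|E_N(T_k)|\le Ck^{16}N^{-4}$ for all $k,N\ge1$.
\end{lem}

\begin{proof}
In $T_k(x)$, replace each power $x^{2p}$ by $\Psi_{2p}(h)$, with $\Psi_0=1$, and each odd power by $0$. The result is an even function $\Psi$ with $\Psi(\lambda/N)=\mu_N(T_k)\in[-1,1]$. Its Taylor series begins $\langle\rho_{(0)},T_k\rangle+\langle\rho_{(1)},T_k\rangle h^2/\lambda^2$.

For complex $|y|\le1$ we have $\frac12\le|\varphi(y)|\le2$ and $|\cosh y|\le2$. So on the disc $|h|\le1/p$ we have $|R_{p,n}|\le2^{3p+1}$, and hence $|\Psi_{2p}|\le2\cdot8^{2p}$. The absolute values of the coefficients of $T_k$ sum to at most $3^k$, by the recurrence $T_{k+1}=2xT_k-T_{k-1}$. Therefore $\Psi$ is analytic on $|h|\le1/k$, and is bounded there by $2\cdot24^k\le2^d$, where $d=6k$.

Let $P$ be the Taylor polynomial of $\Psi$ of degree $d$. Cauchy's estimates give
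\begin{equation}\label{tail}
|\Psi(h)-P(h)|\le(2kh)^{d+1}\le(2kh)^4\le1,\qquad 0\le h\le\frac1{2k}.
\end{equation}
Set $N_0=\lceil4d^2+2k\lambda\rceil\le Ck^2$ and $\delta=\lambda/N_0\le1/(2k)$. By \eqref{tail}, $|P|\le2$ at the points $\lambda/N$ with $N\ge N_0$. Every point of $[0,\delta]$ lies within $\delta/N_0$ of one of these. On $[0,\delta]$, Markov's inequality thus gives
\[
\|P\|\le2+\frac{2d^2}{N_0}\|P\|\le2+\frac12\|P\|,
\]
so that $\|P\|\le4$. Four more applications give $\|P^{(4)}\|\le4(2d^2/\delta)^4\le Ck^{16}$. Since $P$ is even, Taylor's theorem and \eqref{tail} prove the lemma for $N\ge N_0$.

For $N<N_0$, Lemma~\ref{Lem_moments} and Markov's inequality give
\[
|E_N(T_k)|\le C\|T_k\|_{C^2[-1,1]}\le Ck^4\le Ck^{12}N^{-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_density}]
Expand $f=\sum_{k\ge0}f_kT_k$. The $f_k$ are the Fourier cosine coefficients of the smooth periodic function $f(\cos\theta)$, so they decay faster than any power of $k$. In particular, the series converges in $C^2[-1,1]$. Since $E_N$ is continuous in this norm and $E_N(T_0)=0$, Lemma~\ref{Lem_uniform} gives
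\[
|E_N(f)|\le CN^{-4}\sum_{k\ge1}k^{16}|f_k|=O(N^{-4}).\qedhere
\]
\end{proof}

\end{document}
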